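# Universality of hierarchical coalescence beyond renewal initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scaling limit of one-dimensional hierarchical coalescence is known when the initial domain lengths are independent and the rates of double and triple merges are exactly proportional. We prove that the same limit holds for Gibbsian initial lengths, including uniformly positive Markov and hidden Markov chains, with light or heavy tails. The rates need only be asymptotically proportional. We also prove that the dynamics creates the renewal property: neighbouring domains become independent in total variation.

## 1. Introduction

### The model

Fix $1=d_1<d_2<\cdots$ with $d_{n+1}\le 2d_n$ and $d_n\to\infty$. Walls indexed by $\mathbb Z$ cut the line into domains. The initial distance between walls $i-1$ and $i$ is $X_i\ge1$, and $(X_i)_{i\in\mathbb Z}$ is stationary.

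In epoch $n$, a domain of length $x$ erases its left wall at rate $\lambda^n_{\mathsf L}(x)$, its right wall at rate $\lambda^n_{\mathsf R}(x)$, and both at rate $\lambda^n_{\mathsf{LR}}(x)$. We say that it *fires*, with type $\mathsf L$, $\mathsf R$ or $\mathsf{LR}$. The rates are bounded Borel functions, and their sum $\lambda^n$ is positive exactly on $[d_n,d_{n+1})$. Each epoch runs for infinite time, and the next starts from its limiting configuration. This is the hierarchical coalescence process of [FMRT, FRT].

Condition on wall $0$ being present at the start of epoch $n$, and let $Y_1^n,Y_2^n,\dots$ be the lengths of the successive domains to its right. Let $\mu$ be the law of $X_1$ and $g$ its Laplace transform. Put
$$E_1(s)=\int_1^\infty \frac{e^{-sx}}x\,dx,\qquad g_{c,p}(s)=\frac{e^{cE_1(s)}-1}{e^{cE_1(s)}+p}.$$

### Previous results

The best result known to me is due to Faggionato, Roberto and Toninelli [FRT, Theorem 2.12]. It assumes that

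- the $X_i$ are i.i.d.;
- $\lambda^n_{\mathsf{LR}}\equiv p\lambda^n$ for a constant $p\in[0,1]$;
- $-sg'(s)/(1-g(s))\to c$ as $s\downarrow0$.

Then $Y_1^n/d_n$ converges to the law with Laplace transform $g_{c,p}$, or to $\infty$ if $c=0$. The case $p=0$ is due to Faggionato, Martinelli, Roberto and Toninelli [FMRT]. The limits for the paste-all, Ising and East models had been predicted in [DGY, BDG, SE].

For the associated mean-field equations, Gallay and Mielke [GM] obtained rates of convergence. Menon, Niethammer and Pego [MNP] showed that regular variation is necessary and sufficient for convergence.

These works assume independent lengths, or mixtures of them (the exchangeable case), and a fixed proportion of triple merges. Independence gives a closed equation for the law of one domain, and proportionality makes that equation solvable.

### The new result

A *word* is a finite sequence of lengths, its *letters*, taken from a Borel set of full $\mu$-measure. We write $\#w$ for the number of letters of $w$ and $|w|$ for their sum. Our hypotheses are as follows.

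**(G)** For each $n$, the vector $(X_1,\dots,X_n)$ has a positive density $Q$ with respect to $\mu^{\otimes n}$. With $Q(\emptyset)=1$, there are finite numbers $\varepsilon_0\ge\varepsilon_1\ge\cdots\to0$ such that for all words $u,v,z$,
$$\left|\log\frac{Q(uvz)\,Q(v)}{Q(uv)\,Q(vz)}\right|\le\varepsilon_{\#v}.$$

**(T)** The function $1-g$ is regularly varying at $0$ with index $c\in[0,1]$.

**(P)** For some $p\in[0,1]$, $\ \sup_{x\in[d_n,d_{n+1})}|\lambda^n_{\mathsf{LR}}(x)/\lambda^n(x)-p|\to0$.

**(D)** For some $\delta_0>0$, either $\lambda^n_{\mathsf R}\ge\delta_0\lambda^n$ for all large $n$, or $\lambda^n_{\mathsf L}\ge\delta_0\lambda^n$ for all large $n$.

**Theorem.** *Assume (G), (T) and (P). If $p=0$ and the $X_i$ are not independent, assume also (D).*

*(a) If $c=0$, then $Y_1^n/d_n\to\infty$ in probability.*

*(b) If $c>0$, then for every $k$,*
$$\big\|\operatorname{Law}(Y_1^n,\dots,Y_k^n)-\operatorname{Law}(Y_1^n)^{\otimes k}\big\|_{\rm TV}\to0 .$$

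*(c) If $c>0$, then $(Y_i^n/d_n)_{i\ge1}$ converges in law to an i.i.d. sequence with Laplace transform $g_{c,p}$.*

The theorem contains [FRT, Theorem 2.12], where $Q\equiv1$ and the supremum in (P) is zero. No rate of convergence is required in (G) or (P), and the merging rates may depend irregularly on the length. The East and paste-all processes satisfy (D), and the Ising process has $p=1$.

Condition (G) is a form of Walters' condition [W]. Here are two classes of examples.

1. *Functions of a stationary Markov chain* whose transition density, relative to its stationary law, lies between two positive constants. Given the observed word $v$, the hidden chain is Markov with a uniform Doeblin constant. Its first and last states therefore decouple exponentially fast in $\#v$, which gives (G).
2. *Chains with summable variations.* Suppose that $\log(Q(vx)/Q(v))$, for a letter $x$, changes by at most $\eta_{\#v}$ when $v$ is extended to the left, and that $\sum\eta_i<\infty$. Then (G) holds with $\varepsilon_j=\sum_{i\ge j}\eta_i$. This covers Gibbs measures of Hölder potentials on finite full shifts, and continued-fraction digits under Gauss measure.

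Ergodicity alone is not enough. Take $d_n=n$, allow only type $\mathsf R$, and start from the stationary Fibonacci sequence ($a\mapsto b$, $b\mapsto ab$) with $|a|=1$ and $|b|=2$. Each $a$ merges with the following $b$, which produces a Fibonacci sequence with lengths $|b|$ and $|a|+|b|$. So $Y_1^n$ always takes just two values.

I do not know whether (D) can be omitted. Markov chains with forbidden transitions are not covered.

### Method

For dependent lengths there is no closed equation for the law of a domain. We replace it by an identity in the algebra of words, evaluated with a cyclically invariant weight (Section 3). This combines the linearisation of [GM, FMRT, FRT] with the periodic-orbit weights of dynamical zeta functions [Ru]. For one-sided merging it is related to the correspondence between Hall words and necklaces [Re].

The identity determines the limit once we know that a domain's length forgets what lies to its left. The reason it forgets is that the same pieces can be assembled with different pieces in front (Section 4). An iteration modelled on De Giorgi's oscillation lemma turns this observation into a proof (Section 5).

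## 2. Words and contexts

Constants $C$ depend only on the model and the initial law, unless further dependence is displayed.

**Time.** By a deterministic time change, we run epoch $n$ during $[d_n,d_{n+1})$, and write $\lambda_t$ for the resulting rates. Let $\mathcal D=\{d_n\}$. We use the following facts freely.

- A domain that fires at time $t$ has length in $(t/2,2t)$.
- If $t\in\mathcal D$, all domains have length at least $t$ from time $t$ on, and no domain of length at least $t$ fires before time $t$.
- For $x\ge1$, both $[x,2x)$ and $(x/2,x]$ meet $\mathcal D$.

**Contexts.** Let $dw=\sum_{n\ge1}\mu^{\otimes n}$ be the reference measure on nonempty words. Put
$$\psi(u,v)=\frac{Q(uv)}{Q(u)Q(v)},\qquad \kappa=e^{\varepsilon_0}.$$
By (G), $\kappa^{-1}\le\psi\le\kappa$. Moreover, $\psi(u,v)$ changes by a factor at most $e^{\varepsilon_j}$ if we extend $v$ to the right when $\#v\ge j$, or extend $u$ to the left when $\#u\ge j$.

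Thus $\psi$ extends to left-infinite $u$ and right-infinite $v$. The extension is the density of the joint law of past and future with respect to the product of their laws. A *left context* $u$ is a finite (possibly empty) or left-infinite word. A *right context* $z$ is defined symmetrically.

**Lemma 1.** *The joint law of $(X_i)_{i\le0}$ and $(X_i)_{i>n}$ is within a factor $1+o(1)$ of the product of their laws, as $n\to\infty$.*

*Proof.* Condition on any event of the past with positive probability. Let $f_n$ be the density of the conditional law of $(X_i)_{i>n}$ relative to its unconditional law. It is an average of functions $\psi(u,\cdot)$, has mean $1$, and satisfies
$$f_{n+j}(z)=\int f_n(vz)\,\psi(v,z)Q(v)\,\mu^{\otimes j}(dv)\quad\text{a.e.}$$
The probability measure $\psi(v,z)Q(v)\mu^{\otimes j}(dv)$ dominates $\kappa^{-1}Q(v)\mu^{\otimes j}(dv)$, and $f_n(vz)$ varies with $z$ by at most $C\varepsilon_j$. So the essential oscillations satisfy
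$$\operatorname{osc}f_{n+j}\le(1-\kappa^{-1})\operatorname{osc}f_n+C\varepsilon_j.$$
Iterate, and then let $j\to\infty$. ∎

**Separation.** Run the process on a finite word $w$ alone. Let $K_t(w)$ be the probability that at time $t$ its two end walls are present and all its inner walls have been erased. For a list $\mathbf x=(x_1,\dots,x_N)$ of domain lengths at time $t$, define $K_{t,t'}(\mathbf x)$ in the same way for the period $[t,t']$.

Domains on opposite sides of a surviving wall have not interacted, and they use independent clocks. This is the separation property of [FMRT, Lemma 3.1] and [FRT, §2.2]. Given the initial configuration $uw_1\cdots w_kz$, the probability that $w_1,\dots,w_k$ are domains at time $t$ is therefore
$$S_t^-(u)\,K_t(w_1)\cdots K_t(w_k)\,S_t^+(z),$$
where $S_t^\pm$ are the survival probabilities of the end wall of a half-line. Similarly,
$$K_{t'}(w)=\sum_{w=w_1\cdots w_N}K_{t,t'}(|w_1|,\dots,|w_N|)\prod_iK_t(w_i).\tag{1}$$

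**Three families of measures.** Define the cyclic weight
$$\tau(w)=Q(w)\,\psi(\cdots www,\,w)=\lim_{m\to\infty}\frac{Q(w^{m+1})}{Q(w^m)}=\lim_{m\to\infty}Q(w^m)^{1/m}.$$
Since $(uv)^{m+1}=u(vu)^mv$, we have $\tau(uv)=\tau(vu)$.

Write $w=w_1\cdots w_k$. Let $W_t^k(u,z)$ and $T_t^k$ be the images, under $(w_i)\mapsto(|w_i|)$, of
$$\psi(u,wz)\psi(w,z)Q(w)\prod_iK_t(w_i)\,dw_i\qquad\text{and}\qquad \tau(w)\prod_iK_t(w_i)\,dw_i,$$
respectively. Put $W_t^k=W_t^k(\emptyset,\emptyset)$. Let $\mu_t^k$ be the law of the first $k$ domain lengths to the right of wall $0$, given that this wall is present at time $t$. Put $\mu_t=\mu_t^1$.

**Lemma 2.** *Wall $0$ is present at any time $t$ with positive probability. Let $A=\kappa^{10}$. The measures $W_t^k(u,z)$, $T_t^k$ and $\mu_t^k$ are within a factor $A$ of one another, and $\mu_t^{k+l}$ is within a factor $A$ of $\mu_t^k\otimes\mu_t^l$.*

*Proof.* Suppose that the survival probability $\rho_t$ is positive. By separation,
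$$\mu_t^k=\iint W_t^k(u,z)\,\omega_t(du,dz),\tag{2}$$
where $\omega_t$ is $\rho_t^{-1}S_t^-(u)S_t^+(z)$ times the product of the laws of past and future. Its mass lies in $[\kappa^{-1},\kappa]$. Hence $T_t^k$, $W_t^k(u,z)$ and $\mu_t^k$ are within factors $\kappa$, $\kappa^2$ and $\kappa^3$ of $W_t^k$. Also, $W_t^{k+l}$ is within a factor $\kappa$ of $W_t^k\otimes W_t^l$. This proves the comparisons.

If $\rho_{d_n}>0$, then $\rho_t>0$ for $d_n<t<d_{n+1}$, because the rates are bounded. At such a time $\mu_t[d_{n+1},\infty)>0$, since either no domain could fire or some have merged. By the comparisons, with positive probability a wall lies between two domains of length at least $d_{n+1}$. Such a wall survives the epoch, so $\rho_{d_{n+1}}>0$. ∎

In particular, the conditional law of each domain length given the preceding ones lies between $\mu_t/A$ and $A\mu_t$. We also note that late domains have many letters: for fixed $j$,
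$$\int 1_{\{\#w<j\}}K_t(w)Q(w)\,dw\le\sum_{n<j}\mathbb P(X_1+\dots+X_n\ge t/2)\xrightarrow[t\to\infty]{}0.\tag{3}$$

## 3. A cyclic identity and a moment bound

This section does not use (P) or (D).

Multiply functions on nonempty words by $(ff')(w)=\sum_{w=uv}f(u)f'(v)$. Let $\langle f\rangle$ be the image of $f(w)\tau(w)\,dw$ under $w\mapsto|w|$. Cyclic invariance gives $\langle ff'\rangle=\langle f'f\rangle$. Note that $\langle K_t^k\rangle$ is the image of $T_t^k$ under summation. Since $|w|\ge\#w$, all power series below reduce to finite sums on bounded sets of lengths.

Let $\alpha_t(w)=\lambda_t(|w|)K_t(w)$. Define $\alpha_{\mathsf L},\alpha_{\mathsf R},\beta$ in the same way from $\lambda_{\mathsf L},\lambda_{\mathsf R},\lambda_{\mathsf{LR}}$. By separation, the forward equation on a finite word is
$$\dot K=-\alpha+\alpha_{\mathsf R}K+K\alpha_{\mathsf L}+K\beta K.$$
For a power series $F$ with $F(0)=0$, cyclicity therefore gives
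$$\tfrac d{dt}\langle F(K)\rangle=\langle\dot KF'(K)\rangle=-\langle(\alpha+\beta K)(1-K)F'(K)\rangle.$$
Take $F_p(y)=\log\frac{1+py}{1-y}$, which has nonnegative coefficients for $p\in[0,1]$. We get
$$\tfrac d{dt}\langle F_p(K)\rangle=-(1+p)\big\langle\alpha+(\beta-p\alpha)K(1+pK)^{-1}\big\rangle.\tag{4}$$
This can be integrated across epochs, since $K_t(w)$ is continuous in $t$ and $\int\alpha_t(w)\,dt\le1$. On a bounded set of lengths, $K_t$ eventually vanishes. The choice $F_0$ thus yields
$$\langle F_0(K_t)\rangle=\int_t^\infty\langle\alpha_r+\beta_rK_r\rangle\,dr.\tag{5}$$

Let $H=\langle F_0(K_1)\rangle$. This is the image of $\tau(w)\,dw/\#w$ under $w\mapsto|w|$. Put
$$\varphi_{s,t}(x)=e^{-sx/t}-e^{-(s+1)x/t}.$$

**Lemma 3.** *For every $s>0$, $H(\varphi_{s,t})\to c\log(1+1/s)$ as $t\to\infty$.*

*Proof.* Let $\eta=1-g(1/t)$, $S_n=X_1+\dots+X_n$, and $\tau_n(s)=\int e^{-s|w|}\tau(w)\,\mu^{\otimes n}(dw)$. We claim that
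$$\tau_n(s/t)\to e^{-ys^c}\quad\text{if }t\to\infty\text{ and }n\eta\to y\in(0,\infty).$$

With $\xi_i=1-e^{-sX_i/t}$,
$$\mathbb Ee^{-sS_n/t}=\sum_k(-1)^k\sum_{i_1<\dots<i_k\le n}\mathbb E\,\xi_{i_1}\cdots\xi_{i_k}.$$
By (T), $n\mathbb E\xi_1\to ys^c$. Each expectation is at most $(\kappa\mathbb E\xi_1)^k$. By Lemma 1, it is $(1+o(1))(\mathbb E\xi_1)^k$ when the indices are far apart. So the inner sum tends to $(ys^c)^k/k!$, and dominated convergence gives $\mathbb Ee^{-sS_n/t}\to e^{-ys^c}$.

Now fix $j$. Up to a factor $e^{\pm2\varepsilon_j}$, the ratio $\tau(w)/Q(w)$ equals $\psi(v',v)$, where $v$ and $v'$ are the first and last $j$ letters of $w$. Removing the first and last $2j$ letters from $S_n$ costs $o(1)$. By Lemma 1, the words $v,v'$ and the remaining middle part are then independent, up to a factor that tends to $1$ as $j\to\infty$. Under the product law, $\psi(v',v)$ has mean $1$. This proves the claim.

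Finally, $H(\varphi_{s,t})=\sum_n\frac1n[\tau_n(s/t)-\tau_n((s+1)/t)]$. The bracket is at most $\kappa n\eta$. It is also at most
$$\kappa\big(1-(1-g(s/t))/\kappa\big)^n\le\kappa e^{-n\eta\min(s,1)/\kappa}.$$
So this Riemann sum converges to $\int_0^\infty(e^{-ys^c}-e^{-y(s+1)^c})\,dy/y=c\log(1+1/s)$. ∎

The function $c\log(1+1/s)$ is the Laplace transform of $(1-e^{-y})\,c\,dy/y$. Suppose that nonnegative measures $M_t$ satisfy $M_t(\varphi_{s,t})\to c\log(1+1/s)$ for all $s>0$. By the continuity theorem for Laplace transforms [F, XIII.1],
$$M_t[t,Rt)\to c\log R\quad(R>1),\qquad\int_{[t,\infty)}e^{-sx/t}M_t(dx)\to cE_1(s).\tag{6}$$
In particular, this holds for $M_t=H$.

**Proof of part (a).** For $t\in\mathcal D$, Lemma 2 and (5) give
$$\mu_t[0,Rt)\le AT_t^1[t,Rt)\le AH[t,Rt),$$
which tends to $0$ if $c=0$. ∎

From now on $c>0$. Let $a_t$ be the mass of $\langle\alpha_t\rangle$, and put $\Lambda(t,t')=\int_t^{t'}a_r\,dr$.

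**Lemma 4.** *We have $\sup_t\Lambda(t,2t)<\infty$. There is $\theta\in(0,1)$ such that $V_t(x)=(x/t)^\theta$ satisfies $\sup_t\int V_t^2\,d\mu_t<\infty$.*

*Proof.* By (5) and (6), $\Lambda(t,2t)\le H[t/2,4t]\le C$. For $y\ge t$, (5) and Lemma 2 give
$$\Lambda(t,y)-C\le\langle F_0(K_t)\rangle[0,y]\le A\sum_{k\ge1}\frac1k\Big(1-\frac{\mu_t(y,\infty)}A\Big)^k.$$
Hence
$$\mu_t(y,\infty)\le Ce^{-\Lambda(t,y)/A}.\tag{7}$$

Next evaluate $H=\int_1^\infty\langle\alpha_r+\beta_rK_r\rangle\,dr$ on $[4t,y]$, using $\langle\beta_rK_r\rangle\le C\langle\alpha_r\rangle*\mu_r$. Times $r>2y$ contribute nothing. Times in $[t,2y]$ contribute at most $C\Lambda(t,2y)$. By (7), times $r<t$ contribute at most
$$C\int_1^ta_r\,\mu_r(t,\infty)\,dr\le C\int_1^ta_re^{-\Lambda(r,t)/A}\,dr\le C.$$
Since $H[x,2x)\to c\log2>0$, it follows that $\Lambda(t,y)\ge C^{-1}\log(y/t)-C$. Now (7) gives $\mu_t(y,\infty)\le C(t/y)^{3\theta}$ for some $\theta\in(0,1)$. ∎

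## 4. Reassembling a domain

Sections 4–6 prove the following statement, which includes part (b).

**Proposition 5.** *For each $k\ge1$, both $\mu_t^k-\mu_t^{\otimes k}$ and $T_t^k-\mu_t^{\otimes k}$ tend to $0$ in total variation as $t\to\infty$ in $\mathcal D$.*

For independent lengths this follows from Lemma 2 with $\kappa=1$. So if $p=0$ we may assume (D). The hypotheses (G), (T), (P) are invariant under reflection, and the sequence of domains seen from a surviving wall is stationary. We may therefore assume that (D) holds with $\mathsf R$.

After decreasing $\delta_0>0$, a late firing has conditional probability at least $\delta_0$ of each of the following *available* outcomes:

- type $\mathsf R$, if $p=0$;
- type $\mathsf{LR}$, if $p>0$;
- a type other than $\mathsf{LR}$, if $p<1$.

In Sections 4–6, all named times belong to $\mathcal D$ and are large.

### 4.1 A gluing game

Let $\mathbf x=(x_1,\dots,x_N)$ have entries at least $t$ and sum $|\mathbf x|\ge t'$. Start at time $t$ with $N$ unordered blocks of these lengths. Each block fires at the rates of a domain of its length. When it fires, we choose the neighbour or neighbours to which it is glued. For instance, after a firing of type $\mathsf R$ we glue it to the left of a block of our choice.

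If one block remains at time $t'$, it is a permutation $\sigma\mathbf x=(x_{\sigma(1)},\dots,x_{\sigma(N)})$. The history of the game is then a history counted by $K_{t,t'}(\sigma\mathbf x)$, with the same probability density.

Consider a strategy that requests an available outcome at each firing. Suppose that, whenever its requests are met, it ends by time $t'$ with one block whose first entry has index in a set $I$. There are fewer than $N$ firings, so
$$\sum_{\sigma:\,\sigma(1)\in I}K_{t,t'}(\sigma\mathbf x)\ge\delta_0^N.\tag{8}$$

**Lemma 6.** *For every $M\ge1$, $\liminf_t\mu_t[Mt,\infty)>0$.*

*Proof.* By Lemma 4, there is $M_0$ such that $t_0\in(t/(2M_0),t/M_0]$ implies $\mu_{t_0}[t_0,t)\ge1/2$. Take an odd $N\ge2M_0M$, and play the game during $[t_0,t]$ with $N$ entries in $[t_0,t)$.

Request type $\mathsf R$ if $p=0$, and type $\mathsf{LR}$ otherwise. After the first firing, make every merge involve the block already built. All other blocks are shorter than $t$, so one block remains at time $t$. Its length is at least $Mt$. By (1), (8) and Lemma 2,
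$$W_t^1[Mt,\infty)\ge(\delta_0/2A)^N/N!\,.\qquad∎$$

By Lemmas 4 and 6, we can fix successively constants $M_1,b,M_2,b',M_3>0$, and times $t_i\in[M_it,2M_it)$, such that for large $t$,
$$\mu_t[t_1,\infty)\le\frac1{8A},\quad\mu_t[t_1,t_2)\ge3b,\quad\mu_t[t_2,\infty)\le\frac b{8A^2},\quad\mu_t[t_2,t_3)\ge b'.$$
Call a length *short* if it is less than $t_1$, and *giant* if it is at least $t_2$. A *target* is a Borel set $B\subset[t_1,t_2)$ with $\mu_t(B)\ge b$. A list is *$B$-typical* if, among $x_2,\dots,x_N$,

- at least $3N/4$ entries are short;
- at least $bN/(2A)$ lie in $B$, and at most $bN/(4A)$ are giant;
- at least two lie in $[t_2,t_3)$.

By Lemma 2 and comparison with binomial variables, typicality fails with $\mu_t^{N-1}$-probability at most $Ce^{-N/C}$.

**Lemma 7.** *Let $\mathbf x$ be $B$-typical, with $N$ larger than a suitable constant and $|\mathbf x|\ge t'\ge4t_3$. Let $I=\{i\ge2:x_i\in B\}$.*

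*(i) If $p>0$, with $N$ odd when $p=1$, then (8) holds.*

*(ii) Let $p=0$. Suppose that $x_j$ is giant and all other entries are less than $t'$. Then (8) holds with $I\cup J$ in place of $I$, where $J=\{i\ne j:x_i\ge t'-t_2\}$.*

*Proof.* (i) Choose an entry with index in $I$ as the *core*. If $N$ is even, request a double merge at the first firing and glue two non-core blocks. The number of non-core blocks is now even, and at least half of them are short.

At each further firing request type $\mathsf{LR}$. Glue, from left to right, the core, the firing block and another non-core block. Choose the last to be non-short if possible. The number of non-core blocks remains even, and at least half remain short. Only short blocks fire before $t_1$, and none exists at $t_1$. So the game ends by time $t_1$, with the original core in front.

(ii) Always request type $\mathsf R$, and take $x_j$ as the core. When an entry of $I$ fires, glue it to the left of a non-core giant outside $J$ that has not yet received one, if such a giant remains. Glue every other non-giant entry, when it fires, to the left of the core.

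No block containing a giant fires before $t_2$, and $I$ has more elements than there are giants. Thus at time $t_2$, each non-core block is either an entry of $J$, or an entry of $I$ followed by a giant. Each is shorter than $t'$, and at least one is shorter than $2t_3$. The core contains all short entries, so its length is at least $3Nt/4\ge4t_3$. Since $\mathcal D$ meets $[2t_3,4t_3)$, some non-core block fires before the core does.

From time $t_2$ on, glue each firing non-core block to the left of the core. If the core fires, glue it to the left of any other block and call the result the core. After the first of these steps, every block begins with an entry of $I\cup J$. All non-core blocks are shorter than $t'$, so the game ends by time $t'$. ∎

### 4.2 The first entry is rarely determined

Fix $t<t'$. On lists of all sizes $N\ge1$, define
$$\Gamma_z(d\mathbf x)=K_{t,t'}(\mathbf x)\,W_t^N(\emptyset,z)(d\mathbf x),\qquad\Gamma=\Gamma_\emptyset.$$
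By (1), the image of $\Gamma_z$ under summation is $W_{t'}^1(\emptyset,z)$. Let $\gamma_z$ be the density of $\Gamma_z$ with respect to $\mu_t^{\otimes N}$. Choose it within a factor $A^N$ of $K_{t,t'}$ and within a factor $\kappa$ of $\gamma_\emptyset$. Put
$$\pi_i^z(\mathbf x)=\frac{\sum_{\sigma(1)=i}\gamma_z(\sigma\mathbf x)}{\sum_\sigma\gamma_z(\sigma\mathbf x)},\qquad\pi_i=\pi_i^\emptyset.$$
This is the conditional probability that entry $i$ comes first, given the unordered list. The numbers $\pi_i^z$ and $\pi_i$ are within a factor $\kappa^2$.

For a set $E$ of lists, define
$$\|E\|=\|E\|_{t,t'}=\sup_{x_1\ge t}\frac1{V_t(x_1)}\sum_N\int1_E(\mathbf x)K_{t,t'}(\mathbf x)V_{t'}(|\mathbf x|)\,\mu_t^{N-1}(dx_2\cdots dx_N).$$
By Lemmas 2 and 4, for $f\ge0$,
$$\int_Ef(x_1)V_{t'}(|\mathbf x|)\,d\Gamma\le C\|E\|\int fV_t\,d\mu_t,\qquad\Gamma(E)\le C\|E\|.\tag{9}$$
Since $V_{t'}(|\mathbf x|)\le(t/t')^\theta\sum_iV_t(x_i)$, we have
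$$\|N\le k\|\le C(k)\,(t/t')^\theta.\tag{10}$$

Suppose that, for each $N$, membership in $E$ confines $(x_2,\dots,x_N)$ to a set of probability $e_N$. Then Cauchy–Schwarz gives $\|E\|\le C\sum_NN\sqrt{e_N}$. This has two consequences. First,
$$\|N>k,\ \mathbf x\text{ is not }B\text{-typical}\|\le Ce^{-k/C}.\tag{11}$$
Second, $K_{t,t'}(\mathbf x)=0$ if two consecutive entries are at least $t'$, since the wall between them survives. By Lemmas 2 and 6, avoiding this has exponentially small probability. So for $t'\le Rt$ and large $t$,
$$\|N>k\|\le C(R)\,e^{-k/C(R)}\qquad(k\ge0).\tag{12}$$

**Lemma 8.** *For each $\eta>0$ there is $R\ge2$, and there are $N_2$ and $\delta\in(0,\frac12]$, such that the following hold for large $t$ and $Rt\le t'\le R^3t$.*

*(i) $\|N>N_2\text{ or }\pi_1>1-\delta\|\le\eta$.*

*(ii) For each target $B$, outside a set of $\Gamma$-measure at most $\eta$ we have $\sum_{i:\,x_i\in B}\pi_i^z\ge\delta$ for all $z$.*

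*Proof.* For (i), use the target $B=[t_1,t_2)$. We discard several sets of lists, each of norm (or, for (ii), of measure) an arbitrarily small multiple of $\eta$.

Choose $N_1$ so that Lemma 7 applies for $N>N_1$ and (11) is small for $k=N_1$. Choose $R$ so that $t'\ge4t_3$ and (10) is small for $k=N_1$. Two more terms of order $R^{-\theta}$ appear below, and we make them small too. Then choose $N_2$ by (12). We are left with typical lists satisfying $N_1<N\le N_2$ and $K_{t,t'}>0$. Whenever (8) holds for such a list,
$$\sum_{i\in I}\pi_i^z\ge\delta:=\frac{\delta_0^{N_2}}{A^{2N_2}N_2!}.$$

For $N\le N_2$, hypothesis (P) shows that histories containing a double merge (if $p=1$) or a triple merge (if $p=0$) have probability $o(1)$, uniformly. They contribute $o(1)$ to the norms. This disposes of even $N$ when $p=1$, so Lemma 7(i) finishes the case $p>0$.

Let $p=0$. The same remark disposes of lists with two entries at least $t'$, since only a triple merge can join them. Call an entry *critical* if it is at least $t'-t_2$. Take $t''\in(t'/4,t'/2]$ and $k=\lceil2M_2\rceil+1$.

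Suppose a history without triple merges joins two critical entries. When they are joined, a domain containing one of them fires. This domain is shorter than $t'$, so it has at most $k$ entries. It is longer than $t''$, so it fires after $t''$. Thus, at time $t''$, that critical entry lies in a domain with at most $k$ entries.

Let $E$ be the set of lists in which $x_1$ is critical and another entry is at least $t'$. The firing domain must then contain $x_1$. Cutting the history at $t''$, and using (1), Lemma 2, (10) and (12), we get
$$\|E\cap\{N\le N_2\}\|\le C\,\|N\le k\|_{t,t''}\,\|N\ge1\|_{t'',t'}+o(1)\le CR^{-\theta}+o(1).$$
Outside $E$, apply Lemma 7(ii) with the following core. Take the entry at least $t'$ if there is one. Otherwise take $x_1$ if it is critical, and any giant if it is not. In each case $1\notin I\cup J$, which proves (i).

Let $E'$ be the set of lists with at least two critical entries. Distinguish according to whether there are more than $l$ domains at time $t''$. This gives
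$$\Gamma(E'\cap\{N\le N_2\})\le C\|N>l\|_{t'',t'}+C(l)\|N\le k\|_{t,t''}+o(1).$$
The right side is at most $Ce^{-l/C}+C(l)R^{-\theta}+o(1)$, which is small if $l$ is chosen before $R$. Outside $E'$, take the longest entry as the core. Then $J=\emptyset$, which proves (ii). ∎

## 5. A domain forgets its left context

Fix a left context $u$. All estimates in this section are uniform in $u$. Let $\Pi_t(x,dw)$ be the conditional law of $w$ given $|w|=x$ under $K_t(w)Q(w)\,dw$. Put
$$h_t(x,z)=\frac{\int\psi(u,wz)\psi(w,z)\,\Pi_t(x,dw)}{\int\psi(w,z)\,\Pi_t(x,dw)}\in[\kappa^{-1},\kappa].$$
This is the density of $W_t^1(u,z)$ with respect to $W_t^1(\emptyset,z)$.

Let $h_t^+$ and $h_t^-$ be the $\mu_t$-essential supremum and infimum of the family $(h_t(\cdot,z))_z$. We show that both approach the same constant. Statements about $h^+$ below apply equally to $-h^-$.

For $q\ge1$ and a level $m$, put
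$$\mathcal N_t(m)=\int(h_t^+-m)_+^q\,V_t\,d\mu_t.$$

Integrate over $w_1$ with $w_2\cdots w_Nz$ as its right context. This gives
$$h_t^-(x_1)\,W_t^N(\emptyset,z)\le W_t^N(u,z)\le h_t^+(x_1)\,W_t^N(\emptyset,z).\tag{13}$$
By (1), and by conditioning on the unordered list,
$$h_{t'}(x,z)\le\Gamma_z\Big[\sum_i\pi_i^zh_t^+(x_i)\ \Big|\ |\mathbf x|=x\Big].$$
The conditional laws under $\Gamma_z$ and $\Gamma$ are within a factor $\kappa^2$. Jensen's inequality therefore gives the following rule. If a function $G$ on lists satisfies $\big(\sum_i\pi_i^zh_t^+(x_i)-m\big)_+^q\le G(\mathbf x)$ for every $z$, then
$$\mathcal N_{t'}(m)\le C\int G(\mathbf x)V_{t'}(|\mathbf x|)\,d\Gamma,\tag{14}$$
with $C$ independent of $q$, $t$ and $t'$.

**Lemma 9 (a small excess dies out).** *There are $q$, $R$ and $C_*$ such that for large $t$, every $m$, every integer $j\ge1$ and every $t^*\ge R^{3j}t$,*
$$\mathcal N_{t^*}\big(m+C_*\mathcal N_t(m)^{1/q}\big)\le2^{-j}\mathcal N_t(m).$$

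*Proof.* Take $R,N_2,\delta$ from Lemma 8, with $\eta$ to be chosen, and let $Rt\le t'\le R^3t$. Write $\mathcal N=\mathcal N_t(m)$ and $U_i=(h_t^+(x_i)-m)_+$. We bound
$$D_z=\Big(\sum_i\pi_i^zU_i-4\mathcal N^{1/q}\Big)_+^q.$$
Let $i^*$ maximise $U_i$. There are three cases.

1. Suppose $N>N_2$ or $\pi_{i^*}>1-\delta$. Use Jensen's inequality in the first situation, and $D_z\le U_{i^*}^q$ in the second. This gives
$$D_z\le2\kappa^2\sum_i\pi_iU_i^q\,1_{\{N>N_2\text{ or }\pi_i>1-\delta\}}.$$
2. Suppose case 1 fails and $U_i\le U_{i^*}/2$ for all $i\ne i^*$. Since $1-\pi_{i^*}^z\ge\delta/\kappa^2$,
$$D_z\le\Big(1-\frac\delta{2\kappa^2}\Big)^q\sum_iU_i^q.$$
3. Otherwise, $D_z>0$ forces a second entry to satisfy $U_l>2\mathcal N^{1/q}$. So
$$D_z\le\sum_{i\ne l}U_i^q\,1_{\{U_l>2\mathcal N^{1/q}\}}.$$

Insert the sum of these bounds in (14), restricting the last two to $N\le N_2$. By symmetrisation, (9) and Lemma 8(i), the first contributes at most $C\eta\mathcal N$.

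For the other two, use $\Gamma\le A^N\mu_t^{\otimes N}$ and $V_{t'}(|\mathbf x|)\le N\prod_iV_t(x_i)$. Markov's inequality gives $\int1_{\{h_t^+-m>2\mathcal N^{1/q}\}}V_t\,d\mu_t\le2^{-q}$. Hence
$$\mathcal N_{t'}(m+4\mathcal N^{1/q})\le\Big[C\eta+C(N_2)\Big(\big(1-\tfrac\delta{2\kappa^2}\big)^q+2^{-q}\Big)\Big]\mathcal N.$$
Choose first $\eta$ and then $q$ so that the bracket is at most $1/2$.

Finally, cut $[t,t^*]$ into at least $j$ periods with ratios in $[R,R^3]$, and iterate. The level rises in total by at most $C_*\mathcal N^{1/q}$, where $C_*=4/(1-2^{-1/q})$. ∎

Fix this $q$. For $\Delta>0$, let $\mathrm S(\Delta)$ be the statement
$$\sup_u\,\inf_m\ \mu_t\big\{x:[h_t^-(x),h_t^+(x)]\not\subset[m,m+\Delta]\big\}\xrightarrow[t\to\infty]{}0.$$
Clearly $\mathrm S(\kappa)$ holds. Put $\zeta=1/(4\kappa^2)$.

**Lemma 10.** *If $\mathrm S(\Delta)$ holds, then $\mu_t\{h_t^+-h_t^->(1-2\zeta)\Delta\}\le b$ for large $t$.*

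*Proof.* Take $t_0\in(t/(2R),t/R]$ with $R$ large, and take $m$ from $\mathrm S(\Delta)$ at time $t_0$. On tuples $(w_1,\dots,w_N)$ with concatenation $w$, consider the measure
$$\tilde\Gamma=K_{t_0,t}(|w_1|,\dots,|w_N|)\,Q(w)\prod_iK_{t_0}(w_i)\,dw_i.$$
Let $\mathbb E_{x,z}$ denote expectation under $\tilde\Gamma$ conditioned on $|w|=x$ and reweighted by $\psi(w,z)$. It is within a factor $\kappa^2$ of $\mathbb E_{x,\emptyset}$. With $w'=w_2\cdots w_N$, integration over $w_1$ gives
$$h_t(x,z)=\mathbb E_{x,z}\,h_{t_0}(|w_1|,w'z).$$

Let $f$ be the point of $[m,m+\Delta]$ nearest to $h_{t_0}(|w_1|,w')$. It does not depend on $z$, so $\mathbb E_{x,z}f$ varies with $z$ by at most $(1-\kappa^{-2})\Delta$.

Let $E$ be the event that $\#w'<j$ or $h_{t_0}(|w_1|,w')\notin[m,m+\Delta]$. Off $E$, hypothesis (G) gives $|h_{t_0}(|w_1|,w'z)-f|\le C\varepsilon_j$. Therefore
$$h_t^+(x)-h_t^-(x)\le(1-4\zeta)\Delta+C\varepsilon_j+C\,\mathbb E_{x,\emptyset}1_E.$$

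We have $\tilde\Gamma(E)\le CR^{-\theta}+o(1)$. Indeed, (10) handles $N=1$, and (12) handles large $N$. Each fixed $N\ge2$ contributes $o(1)$, by (3) and $\mathrm S(\Delta)$. Choose $j$ and $R$ large, and apply Markov's inequality. ∎

**Lemma 11.** *$\mathrm S(\Delta)$ holds for every $\Delta>0$.*

*Proof.* Assume $\mathrm S(\Delta)$. Take a large $t$ and the corresponding interval $[m,M]$, where $M=m+\Delta$.

If $h_t^+(x)-h_t^-(x)\le(1-2\zeta)\Delta$, then either $h_t^+(x)\le M-\zeta\Delta$ or $h_t^-(x)\ge m+\zeta\Delta$. Since $\mu_t[t_1,t_2)\ge3b$, Lemma 10 shows that one of these inequalities holds throughout some target $B$. By symmetry, suppose it is the first.

Apply Lemma 8 with a new $\eta$. It provides $R$, $\delta$ and, for $t'\in[Rt,2Rt)$, an exceptional set $E$ in part (ii). Put $D=\delta\zeta\Delta$. For every $z$,
$$\sum_i\pi_i^zh_t^+(x_i)-(M-D)\le D\,1_E+\sum_i\pi_i^z\,(h_t^+(x_i)-M)_+.$$
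Cauchy–Schwarz and Lemma 4 give $\int_EV_{t'}\,d\Gamma\le C\sqrt\eta$. Together with $\mathrm S(\Delta)$, they also give $\mathcal N_t(M)=o(1)$. So (14), (9) and (12) yield
$$\mathcal N_{t'}(M-D)\le C2^qD^q\sqrt\eta+C(R,q)\,\mathcal N_t(M)=C2^qD^q\sqrt\eta+o(1).$$
Choose $\eta$, depending only on $q$, $C$ and $C_*$, so that $C_*\mathcal N_{t'}(M-D)^{1/q}\le D/4$ for large $t$.

Fix such a $t$, large enough that also $C_*\big(\int(m-h_t^-)_+^qV_t\,d\mu_t\big)^{1/q}\le D/4$. Apply Lemma 9 to $h^+$ from time $t'$, and to $-h^-$ from time $t$. As $t^*\to\infty$, outside a set of $\mu_{t^*}$-measure tending to zero,
$$m-\tfrac38D\le h_{t^*}^-\le h_{t^*}^+\le M-\tfrac58D.$$
This proves $\mathrm S((1-\delta\zeta/4)\Delta)$. The factor does not depend on $\Delta$, so the lemma follows by iteration. ∎

## 6. Proof of Proposition 5

In this section, $\approx$ means equality up to $o(1)$ in total variation, uniformly in the contexts. Let $Z\in[A^{-1},A]$ be the mass of $W_t^1$, and put
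$$\chi(u)=Z^{-1}\int\psi(u,w)K_t(w)Q(w)\,dw.$$
This is the $W_t^1$-average of $h_t(\cdot,\emptyset)$. By Lemma 11, $h_t^\pm-\chi(u)\to0$ in $L^1(\mu_t)$. So (13) gives
$$W_t^k(u,z)\approx\chi(u)\,W_t^k(\emptyset,z)\qquad(k\ge1).\tag{15}$$

**Independence.** Let $\nu$ be the image of $\chi(w)K_t(w)Q(w)\,dw$ under $w\mapsto|w|$. Then
$$W_t^{k+1}(\emptyset,z)=\int\delta_{|w|}\otimes W_t^k(w,z)\,K_t(w)Q(w)\,dw\approx\nu\otimes W_t^k(\emptyset,z).$$
By induction,
$$W_t^{k+1}(u,z)\approx\chi(u)\,\nu^{\otimes k}\otimes W_t^1(\emptyset,z).\tag{16}$$
Insert this in (2) and forget the last coordinate. We obtain $\mu_t^k\approx c_t\nu^{\otimes k}$ for all $k\ge0$, with $c_t$ independent of $k$. The case $k=0$ gives $c_t\to1$, and the case $k=1$ gives $\nu\approx\mu_t$. Hence $\mu_t^k\approx\mu_t^{\otimes k}$.

**Cycles with $k\ge2$.** Write $w'=w_2\cdots w_k$. By (3), we may assume that all words have at least $j$ letters, where $j$ is arbitrarily large. Up to a factor $e^{O(\varepsilon_j)}$,
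$$\tau(w_1w')=Q(w_1)Q(w')\,\psi(w_1,w'w_1)\,\psi(w',w_1).$$
Therefore
$$T_t^k\approx\int\delta_{|w_1|}\otimes W_t^{k-1}(w_1,w_1)\,K_t(w_1)Q(w_1)\,dw_1.$$
Apply (15), and write $\chi(w_1)$ as an integral over a further word $w_0$. Apart from the factors $K_t$, the weight becomes
$$Z^{-1}Q(w')Q(w_1)Q(w_0)\,\psi(w',w_1)\psi(w_1,w_0)=Z^{-1}Q(w'w_1w_0)\,e^{O(\varepsilon_j)}.$$
So, up to $o(1)$ and a permutation of coordinates, $T_t^k$ is $Z^{-1}W_t^{k+1}$ with its last coordinate forgotten. By (16), $T_t^k\approx\nu^{\otimes k}\approx\mu_t^{\otimes k}$.

**Cycles with $k=1$.** Take $t_0\in(t/(2R),t/R]$. By (1), $T_t^1$ and $T_t^2$ are the images under summation of
$$\sum_NK_{t_0,t}\,T_{t_0}^N\qquad\text{and}\qquad\sum_{N,N'}(K_{t_0,t}\otimes K_{t_0,t})\,T_{t_0}^{N+N'}.$$
By (12), we can truncate the sums at a fixed size with arbitrarily small error. Now replace each $T_{t_0}^l$ by $\mu_{t_0}^{\otimes l}$. This costs $o(1)$ for $l\ge2$. By (10), the term $l=1$ costs at most $CR^{-\theta}$.

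After the replacement, the second measure is the tensor square of the first. Letting $R\to\infty$, we conclude that $T_t^1\otimes T_t^1\approx T_t^2\approx\mu_t\otimes\mu_t$. Taking total masses and then marginals gives $T_t^1\approx\mu_t$. ∎

*Remark.* For $0<p<1$, we have so far used only that $\lambda^n_{\mathsf{LR}}/\lambda^n$ eventually stays in a compact subset of $(0,1)$. Part (b) therefore holds for all such rates, even when (P) fails.

## 7. Identification of the limit

Let $G_t$ be the Laplace transform of $\mu_t$. For $t\in\mathcal D$, the measure $\langle K_t^k\rangle$ has mass at most $A$ and is carried by $[kt,\infty)$. Proposition 5 and dominated convergence give, for $F=F_0$ or $F=F_p$,
$$\int e^{-sx/t}\langle F(K_t)\rangle(dx)=F(G_t(s/t))+o(1),\tag{17}$$
uniformly for $s$ bounded away from $0$.

Define the nonnegative measure
$$M_t=(1+p)\int_1^t\langle\alpha_r\rangle\,dr+\langle F_p(K_t)\rangle.$$
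Its first term is carried by $[1,t)$ and its second by $[t,\infty)$.

Fix $s>0$ and $\epsilon\in(0,1)$, and take $t_0\in\mathcal D\cap(\epsilon t/2,\epsilon t]$. Write $\varphi=\varphi_{s,t}$, so that $0\le\varphi(x)\le(x/t)^\theta$. We compare $M_t(\varphi)$ with $H(\varphi)$ in three steps.

**Before $t_0$.** By (5) and Lemmas 2 and 4,
$$H(\varphi)-\langle F_0(K_{t_0})\rangle(\varphi)=\int_1^{t_0}\langle\alpha_r+\beta_rK_r\rangle(\varphi)\,dr\le C\int_1^{t_0}a_r(r/t)^\theta\,dr\le C\epsilon^\theta.$$
The same bound holds for $\int_1^{t_0}\langle\alpha_r\rangle(\varphi)\,dr$.

**At $t_0$.** The function $F_p(y)-F_0(y)=\log(1+py)$ is $1$-Lipschitz on $[0,1]$. So (17), at time $t_0$, gives
$$\big|\langle F_p(K_{t_0})\rangle(\varphi)-\langle F_0(K_{t_0})\rangle(\varphi)\big|\le\mu_{t_0}(\varphi)+o(1)\le C\epsilon^\theta+o(1).$$

**After $t_0$.** Let $\eta(t_0)$ be the supremum of $|\lambda^n_{\mathsf{LR}}/\lambda^n-p|$ over epochs with $d_n\ge t_0$. For $r\ge t_0$, the measure $\langle\alpha_rK_r^k\rangle$ has mass at most $Ca_r$ and is carried by $[kt_0,\infty)$. By (4), Lemma 4 and (P),
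$$|M_t(\varphi)-M_{t_0}(\varphi)|\le C\,\eta(t_0)\,\Lambda(t_0,t)\sum_{k\ge1}e^{-ks\epsilon/2}=o(1).$$

Together these give $|M_t(\varphi)-H(\varphi)|\le C\epsilon^\theta+o(1)$. Since $\epsilon$ is arbitrary, Lemma 3 yields $M_t(\varphi_{s,t})\to c\log(1+1/s)$. By (6) and (17),
$$F_p(G_t(s/t))\to cE_1(s),\qquad\text{that is,}\qquad G_t(s/t)\to g_{c,p}(s).$$
The rescaled laws are tight by Lemma 4. Hence $Y_1^n/d_n$ converges to the law with Laplace transform $g_{c,p}$. Together with part (b), this proves part (c). ∎
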